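\documentclass[11pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=1in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{question}[theorem]{Question}

\newcommand{\av}[1]{\mathrm{Av}(#1)}
\newcommand{\tw}{\mathrm{tw}}
\newcommand{\C}{\mathcal{C}}
\newcommand{\J}{\mathcal{J}}
\newcommand{\Q}{\mathcal{Q}}

\title{Grid Classes, Tree-Width and Undecidability}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We prove that no algorithm can determine from a finite basis whether a permutation class has bounded tree-width. This holds already for the subclasses of one grid class with two cells, both separable. The proof stores a tiling of the hyperbolic plane in a permutation in such a way that deleting points cannot erase the tiling without also destroying the tree-width. Unless $\mathrm{FPT}=\mathrm{W}[1]$, it is also undecidable whether pattern matching takes polynomial time for patterns from a finitely based class, and for some such class it takes quasi-polynomial but not polynomial time. Finally, we show that a partially well-ordered permutation class can have unbounded tree-width.
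\end{abstract}

\section{Introduction}

A permutation $\pi$ \emph{contains} the pattern $\sigma$ if some subsequence of $\pi$ has the same relative order as $\sigma$. A \emph{permutation class} is a set of permutations closed under taking patterns. It is \emph{finitely based} if, for some finite $B$, it is the set $\av{B}$ of permutations containing no member of $B$, and it is \emph{partially well-ordered} if it has no infinite antichain. One of the lasting aims of the subject is to read the structure of $\av{B}$ from $B$ by an algorithm. This can be done for monotone griddability~\cite{hv} and for having finitely many simple permutations~\cite{brv}. In the other direction, Garrabrant and Pak~\cite{gp} found an undecidable question about the parity of the enumeration, and Braunfeld~\cite{braunfeld} showed that joint embedding is undecidable for structures with three linear orders.

Grid classes have been the main testing ground for structural questions. Murphy and Vatter~\cite{mv} proved that a monotone grid class is partially well-ordered exactly when its cell graph is a forest. Brignall~\cite{brignall} also allowed cells that have finitely many simple permutations and are not monotone griddable. He showed that each tree of the forest can carry one such cell, but not two. A smallest case on the wrong side of this boundary is
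\[
\J=\mathrm{Grid}\binom{\av{2413,3142}}{\av{2413,3142}},
\]
the class of permutations that a horizontal line cuts into two separable parts. Brignall's paper closes by raising questions of decidability. We will see that two cells already suffice to produce an undecidable one.

The property in question is bounded tree-width, which underlies the standard algorithms for pattern matching~\cite{ar,bkm} and for monadic second-order logic~\cite{jo} on permutations. Jel\'inek, Opler and Pek\'arek~\cite{jop1} determined which grid classes have it. No analogue of the grid minor theorem is available for general permutation classes, a gap emphasised by Jel\'inek and Opler~\cite{jo}. For graphs with finitely many forbidden induced subgraphs, by contrast, Lozin and Razgon~\cite{lr} gave a simple test for bounded tree-width. Our main result is that for permutations there is no test at all.

\begin{theorem}\label{thm-main}
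There is no algorithm that decides, given a finite set $B$, whether $\av{B}$ has bounded tree-width. This remains true if we are promised that $\av{B}\subseteq\J$, and that its members of length $n$ have tree-width $O(\log n)$.
\end{theorem}

The problem of \emph{$\C$-pattern matching} is to decide whether a given $\sigma\in\C$ is contained in a given arbitrary permutation of length $n$. For a monotone grid class it is polynomial when the tree-width is bounded and NP-complete otherwise~\cite{jop1}, and it was left open in~\cite{jop2} whether the same holds for all classes.

\begin{theorem}\label{thm-ppm}
Suppose that $\mathrm{FPT}\neq\mathrm{W}[1]$.
\begin{enumerate}
\item[(i)] There is no algorithm that decides, given a finite set $B$, whether $\av{B}$-pattern matching can be solved in polynomial time.
\item[(ii)] For some finite $B$, it can be solved in time $n^{O(\log n)}$ but not in polynomial time.
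\end{enumerate}
\end{theorem}

Under the exponential time hypothesis, the problem in (ii) is therefore neither polynomial nor NP-hard. Our last result separates bounded tree-width from partial well-order, although the two agree on monotone grid classes.

\begin{theorem}\label{thm-pwo}
There is a partially well-ordered permutation class of unbounded tree-width.
\end{theorem}

For graphs and clique-width the corresponding example is due to Lozin, Razgon and Zamaraev~\cite{lrz}, while Duron, M\"ahlmann and Toru\'nczyk~\cite{dmt} have shown that there is none once vertex labels are allowed.

The difficulty in Theorem~\ref{thm-main} is that points may be deleted. Forbidden patterns cannot require a gadget to be present, and a permutation stripped of its gadgets may well keep its tree-width. We therefore store a computation in the relative order of the very points on which the tree-width depends.

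Section~\ref{sec-def} contains definitions and the tiling problem from which we reduce. Section~\ref{sec-models} constructs the permutations that store tilings, and Section~\ref{sec-classes} deduces Theorem~\ref{thm-main} from a statement about recovering them, which is proved in Sections~\ref{sec-thick} and~\ref{sec-frames}. Theorems~\ref{thm-ppm} and~\ref{thm-pwo} are proved in Sections~\ref{sec-ppm} and~\ref{sec-pwo}.

\section{Definitions}\label{sec-def}

We identify a permutation with its plot. The horizontal coordinate of a point is its \emph{position} and the vertical one is its \emph{value}.

\paragraph{Inflations and Grid Classes.}
To \emph{inflate} a point by $\gamma$ is to replace it with a small copy of $\gamma$. The inflations of $12$ and $21$ are the sum $\oplus$ and the skew sum $\ominus$. The \emph{separable} permutations are those built from single points by these two operations, and they form the class $\av{2413,3142}$. The \emph{grid class} of a matrix of classes consists of the permutations that can be cut by horizontal and vertical lines so that each cell lies in the corresponding class. Its \emph{cell graph} joins non-empty cells that are consecutive in a row or column.

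\paragraph{Tree-Width and Links.}
The graph $G_\pi$ joins two points of $\pi$ when they are consecutive by position or by value, and $\tw(\pi)$ is its tree-width. Recall that a graph of tree-width less than $k$ has a set of at most $k$ vertices whose removal leaves no component with more than half of the vertices.

A \emph{link} is any pair of points, called its \emph{ends}. Its \emph{sign} is positive if it forms $12$ and negative if it forms $21$. Its \emph{span} is the open interval between the positions of its ends, and it \emph{covers} whatever lies in its span. Links are \emph{independent} if their closed ranges of values are pairwise disjoint. We will often use the following remark: if two independent links cover a position $t$, then their four ends contain links of both signs that cover $t$.

\paragraph{Tilings.}
For $n\geq0$, a \emph{node of level $n$} is a number $k/5^n$ with $k\in\mathbb Z$, and a \emph{segment of level $n$} is the open interval between two consecutive such nodes. Every segment has a \emph{right neighbour} of the same level and five \emph{children} of the next level.

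A \emph{tile set} is a finite set $A$ together with a relation $R\subseteq A^7$. A labelling of segments by $A$ \emph{obeys $R$ at $K$} if the labels of $K$, its right neighbour and its five children form a member of $R$. A \emph{tiling} is a labelling of all segments that obeys $R$ everywhere. A \emph{patch of depth $h$} is a labelling of the segments of levels $0,\dots,h$ in $(0,1)$ that obeys $R$ wherever all seven segments are labelled. By compactness, a tiling exists if and only if there are patches of every depth.

The next theorem and its proof are due to Kari, who worked in base $2$. A more general form appears in~\cite{abm}.

\begin{theorem}[Kari~\cite{kari}]\label{thm-kari}
It is undecidable whether a tile set has a tiling.
\end{theorem}

\begin{proof}
Given finitely many disjoint closed unit squares $U_i\subseteq\mathbb R^2$ with integer corners, and rational affine maps $f_i$, it is undecidable~\cite{kari} whether there is an infinite \emph{orbit}: a sequence in which each $x_n$ lies in some $U_i$ and $x_{n+1}=f_i(x_n)$. Take as labels the triples $(i,u,c)$, where $u$ is a corner of $U_i$ and $c$ comes from a finite set of rational vectors. Require the right neighbour $(i',u',c')$ and the corners $u_1,\dots,u_5$ of the children to satisfy
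\[
i'=i,\qquad f_i(u)+c=\tfrac15(u_1+\dots+u_5)+c'.
\]
Given a tiling, average $u$ over the segments of level $n$ in $(0,M)$, and let $M\to\infty$ along a subsequence on which these averages converge for every $n$. The terms $c$ telescope, so the limits form an orbit.

Conversely, take an orbit, and let $f_i(x)=Ex+e$ be the map used at time $n$. Label the segment $(k/5^n,(k+1)/5^n)$ by $i$ and
\[
u=\lfloor(k+1)x_n\rfloor-\lfloor kx_n\rfloor,\qquad
c=E\lfloor kx_n\rfloor+ke-\tfrac15\lfloor5kx_{n+1}\rfloor .
\]
This is a tiling. The size and denominators of $c$ have computable bounds, so the finite set can be fixed in advance.
\end{proof}

\section{A Family of Gridded Permutations}\label{sec-models}

We place two trees of intervals over the same line, each shifted by half an interval against the other. This is the geometry used to embed hyperbolic spaces in products of trees~\cite{bds}. The order in which the intervals are split is chosen to make Lemmas~\ref{lem-chain} and~\ref{lem-rigid} true.

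The \emph{phase} of the node $k/5^n$ is $k$ modulo $4$. The node is \emph{red} if its phase is $0$ or $2$, and \emph{blue} otherwise. It is \emph{positive} if its phase is $0$ or $1$, and \emph{negative} otherwise. It is \emph{marked} if $3$ divides $k$. None of this depends on how the fraction is written, and colour and sign together determine the phase. A node is \emph{born} at the least level to which it belongs.

A \emph{block of level $n$} is the open interval between two consecutive nodes of level $n$ of the same colour, and it takes their colour. Its centre is a node of the other colour, and the block is \emph{marked} if its centre is. Write $v_0<v_1<\dots<v_5$ for the nodes of level $n+1$ that have the colour of the block and lie in its closure. Their signs alternate, and they divide the block into five blocks, its \emph{parts}.

A \emph{model} is a choice of one bit for every marked block. In a model we rank the nodes of each colour. A node outranks all nodes born later, and nodes of level $0$ are ranked from left to right. Nodes born at level $n+1$ in different blocks of level $n$ are also ranked from left to right. Within one block the ranking, highest first, is as follows.
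\[
\begin{array}{ll}
\text{marked, with bit }0 & v_1,\ v_4,\ v_2,\ v_3\\
\text{marked, with bit }1 & v_4,\ v_1,\ v_2,\ v_3\\
\text{unmarked, and }v_0\text{ outranks }v_5\quad & v_2,\ v_3,\ v_1,\ v_4\\
\text{unmarked, and }v_5\text{ outranks }v_0 & v_3,\ v_2,\ v_1,\ v_4
\end{array}
\]
The \emph{top} of an interval, in a given colour, is its highest-ranked node of that colour.

A \emph{point} of the model has a position in $(0,1)$ that is not a node, and is coloured red or blue. We only consider sets of points with distinct positions. Every red point lies above every blue point. A link between two points of the same colour has the sign of the top of its span in that colour. This defines a linear order by value, since for $p<q<r$ the top of $(p,r)$ is the top of $(p,q)$ or of $(q,r)$. The \emph{points of a block} are the points that lie in it and have its colour.

\begin{proposition}\label{prop-basic}
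The following hold in every model.
\begin{enumerate}
\item[(a)] A finite set of points of one colour is separable.
\item[(b)] The points of a block form an interval by value.
\item[(c)] Each of the three middle parts of a block lies above both adjacent parts or below both.
\item[(d)] Every separable permutation occurs among the points of every block in $(0,1)$. Hence the permutations occurring in the model are closed under inflation by separable permutations.
\end{enumerate}
\end{proposition}

\begin{proof}
For (a), split the set at its top node and use induction. Part (b) holds because the endpoints of a block outrank the nodes of their colour inside it, and (c) holds because the signs of the $v_i$ alternate. By (c) every block has two parts forming a sum and two forming a skew sum, which gives (d) by induction.
\end{proof}

\begin{lemma}\label{lem-links}
Let $X\subseteq[0,1]$ be an interval of length $|X|>0$, and take independent links of a model, each with an end in $X$. For every $l$, all but at most $2(5^l|X|+3)$ of them join two points of one block of level $l$. For every $\lambda\geq1$, at most $20\lambda+6$ of them have a span of length at least $|X|/\lambda$.
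\end{lemma}

\begin{proof}
At most $5^l|X|+3$ blocks of level $l$ meet $X$. By Proposition~\ref{prop-basic}(b), at most two of the links have exactly one end among the points of a given block. For the second statement, take the least $l$ with $2\cdot5^{-l}\leq|X|/\lambda$, so that $5^l|X|<10\lambda$.
\end{proof}

\begin{lemma}\label{lem-visible}
Let $u<v$ be nodes in $(0,1)$ of different colours, each the top of $[u,v]$ in its colour. If the phase increases by $1$ from $u$ to $v$, then $(u,v)$ is a segment. If it increases by $3$, then both nodes are marked.
\end{lemma}

\begin{proof}
Let the younger of the two, say $v$, be born at level $n$. No node of level $n-1$ lies in $(u,v)$. One of the colour of $v$ would outrank $v$. One of the colour of $u$ would force $u$ to have level $n-1$, and then one of the colour of $v$ would lie between them.

So $u$ and $v$ are among the nodes $x_0<\dots<x_5$ of level $n$ in the closure of one segment of level $n-1$, and their indices differ by $1$ or $3$. By the table, $x_3$ outranks $x_1$ exactly when $x_0$ is marked, and $x_2$ outranks $x_4$ exactly when $x_5$ is marked. Thus if $(u,v)=(x_0,x_3)$ then $x_0$ is marked, and if $(u,v)=(x_2,x_5)$ then $x_5$ is marked. If $(u,v)=(x_1,x_4)$ then neither $x_0$ nor $x_5$ is marked, so $x_1$ is. Since every third node is marked, both $u$ and $v$ are marked in each case.
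\end{proof}

Brignall's antichains in a grid with two cells are long chains of overlapping links that pass alternately from one cell to the other. The next lemma says that in a model every such chain has a shortcut. Choose a sign for each colour, and call a link \emph{admissible} if its ends have the same colour and it has the sign chosen for that colour.

\begin{lemma}\label{lem-chain}
Let $\alpha_1,\dots,\alpha_7$ be admissible links of a model whose left ends and right ends both run from left to right, and whose spans meet exactly when they are consecutive. Then for some $i<j$ the left end of $\alpha_i$ and the right end of $\alpha_j$ form an admissible link.
\end{lemma}

\begin{proof}
Suppose not. The top of the union of two overlapping spans is the top of one of them, so consecutive links have different colours. For $2\leq i\leq6$ let $H_i$ be the interval from the left end of $\alpha_{i-1}$ to the right end of $\alpha_{i+1}$, and let $z_i$ be its top in the colour of these two links. Then $z_i$ does not have the chosen sign. It is therefore covered by neither $\alpha_{i-1}$ nor $\alpha_{i+1}$, and so it is covered by $\alpha_i$.

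It follows that $z_2<\dots<z_6$ and $[z_i,z_{i+1}]\subseteq H_i\cap H_{i+1}$, so Lemma~\ref{lem-visible} applies to each consecutive pair. As $z_i$ and $z_{i+2}$ have the same phase, the four increases in phase alternate between $1$ and $3$. Three successive ones are $3,1,3$. This gives a segment with both endpoints marked, which is impossible.
\end{proof}

\begin{lemma}\label{lem-unbounded}
The permutations occurring in any model have unbounded tree-width.
\end{lemma}

\begin{proof}
Given $k\geq1$, put $L=3k+10$. Let $S$ have one point of each colour in each segment of level $(k+3)L$ in $(0,1)$, and let $Z$ be any set of at most $k$ of its points. We show that $G_S-Z$ has a component containing more than half of $S$.

The positions of $Z$ cut $(0,1)$ into at most $k+1$ pieces, and the points in one piece are connected. For some $i$ with $1\leq i\leq k+2$, every piece is either \emph{long}, of length greater than $5^{-iL}$, or has length at most $5^{-(i+1)L}$. More than half of $S$ lies in long pieces, so it suffices to connect two successive long pieces. Let $Y$ be the closed interval between them.

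For each of the $2k+3$ levels $l$ with $iL<l\leq iL+2k+3$ we have $|Y|<5^{-l}/10$. Hence $Y$ lies in the middle three fifths of a block of level $l$, and this block is contained in the union of $Y$ and the two long pieces. At least $k+2$ of these blocks have the same colour, and they are nested. In each but the smallest, the next one lies in one of the three middle parts. Choose a link of $S$ between the two parts adjacent to it. By Proposition~\ref{prop-basic}(b) and (c) these $k+1$ links are independent. Following the order by value, they give $k+1$ disjoint paths in $G_S$ between the two long pieces, and one of these avoids $Z$.
\end{proof}

\section{Classes from Tile Sets}\label{sec-classes}

Fix a tile set $(A,R)$. Choose an even $D\geq4$ such that $q=(5^D-1)/3$ satisfies $2^q\geq2|A|$, and fix a surjection $\{0,1\}^q\to A\times\{0,1\}$. A segment $K$ of level $n$ contains exactly $q$ marked blocks of level $n+D$. In a model, their bits, read from left to right, thus give $K$ a \emph{label} in $A$ and a \emph{parity} in $\{0,1\}$. We call $K$ \emph{correct} if its parity is $n$ modulo $2$ and the labels obey $R$ at $K$. Different segments read different bits. So if there is a tiling, there is a model in which all segments are correct.

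A \emph{realisation} of a set of points of a permutation is an order isomorphism onto a set of points of some model. It is \emph{legal} if every segment containing image points of both colours is correct. Restrictions of legal realisations are legal, and so is every realisation that uses only one colour. Most of our effort goes into the following.

\begin{theorem}\label{thm-recover}
From $(A,R)$ one can compute integers $b\geq8$ and $c$ with the following property. Suppose that every set of at most $b$ points of $\pi$ has a legal realisation, and that $\tw(\pi)\geq c+10^4h$ for an integer $h\geq0$. Then there is a patch of depth $h$, and $|\pi|\geq5^h$.
\end{theorem}

For $t\geq1$, let $\C_t$ be the class of permutations in which every set of at most $b$ points has a legal realisation with no two points in the same or neighbouring segments of level $t$. Whether a given pattern has such a realisation depends on a choice of segments and on finitely many bits, and so can be decided. Thus a finite basis of $\C_t$ can be computed from $(A,R)$ and $t$.

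\begin{corollary}\label{cor-classes}
Each $\C_t$ is contained in $\J$, and its members of length $n$ have tree-width $O(\log n)$. If there is no tiling, every $\C_t$ has bounded tree-width. If there is a tiling, some $\C_t$ contains all the permutations occurring in some model.
\end{corollary}

\begin{proof}
Suppose that $\pi\notin\J$, and take a copy of $2413$ or $3142$ whose highest point $p$ is as low as possible. There is another copy among $p$ and the points above it. In any realisation of the two copies $p$ is red, so the second copy is entirely red, contrary to Proposition~\ref{prop-basic}(a). Hence $\C_t\subseteq\J$. Both bounds on tree-width follow from Theorem~\ref{thm-recover}. Finally, a model in which all segments are correct has only finitely many patterns of length at most $b$, and one value of $t$ serves for all of them.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm-main}]
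By Corollary~\ref{cor-classes} and Lemma~\ref{lem-unbounded}, there is a tiling if and only if some $\C_t$ has unbounded tree-width. With an algorithm as in the theorem, we could search at once for such a $t$ and for a depth at which there is no patch. Exactly one search succeeds, contradicting Theorem~\ref{thm-kari}.
\end{proof}

\section{Thick Intervals and Griddings}\label{sec-thick}

We begin the proof of Theorem~\ref{thm-recover} by locating the tree-width of a permutation. Let $J$ be the closed interval between the positions of two of its points. For $N\geq1$, we call $J$ \emph{$N$-thick} if every $t\in J$ is covered by $N$ independent links, each having an end in $J$. Note that a link covering $t\in J$ has an end in $J$ exactly when it does not cover $J$.

\begin{lemma}\label{lem-thick}
If $\tw(\pi)\geq24N+12$, then $\pi$ has an $N$-thick interval.
\end{lemma}

\begin{proof}
Suppose that it has none. Call a set $U$ of points, consecutive by position, \emph{narrow} if at most $N$ independent links join $U$ to points on its left, and at most $N$ join it to points on its right. Single points are narrow, as is $\pi$ itself.

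Let $U$ be narrow with at least two points, and let $J$ be the closed interval that they span. Some $t\in J$ is covered by fewer than $N$ independent links with an end in $J$. Split $U$ into the points to the left of $t$, the point at $t$ if there is one, and the points to the right of $t$. These are proper subsets of $U$. They are narrow, as at most one link of an independent family ends at $t$.

Repeating this gives a rooted tree of narrow sets, with at most three children at each vertex and single points at the leaves. At most $4N+2$ edges of $G_\pi$ leave a narrow set: at most two come from positions, and among those that come from values at least half are independent. Give each internal vertex the bag consisting of the ends of all edges that leave one of its children. This is a tree decomposition with bags of size at most $24N+12$, a contradiction.
\end{proof}

Write $\pi|I$ for the set of points of $\pi$ with positions in $I$.

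\begin{lemma}\label{lem-four}
Suppose that every set of at most $108$ points of $\pi$ has a realisation, and that $\pi$ has an $(N+429)$-thick interval. Then there are four disjoint intervals $I$, each covered by $27$ independent links, such that $\pi|I$ has an $N$-thick interval.
\end{lemma}

\begin{proof}
Two families of $27$ independent links cannot \emph{cross}, by which we mean appear in the order: all left ends of the first, all left ends of the second, all right ends of the first, all right ends of the second. Indeed, realise them, and let $X$ be the shorter of the intervals spanned by the two middle groups of ends. The $27$ links ending there are longer than $X$, contrary to Lemma~\ref{lem-links} with $\lambda=1$.

Let $J=[a,a']$ be the thick interval. For $t\in J$, let $g(t)$ be the largest number of independent links from the left of $a$ to $(t,a']$. This falls from at least $429$ to $0$ in steps of at most one, so $g(t_0)=351=13\cdot27$ for some $t_0$. Divide $351$ such links into $13$ groups of $27$, whose right ends span closed intervals $V_1<\dots<V_{13}$.

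Let $2\leq i\leq12$ and $t\in V_i$, and take $N+429$ independent links that cover $t$ and have an end in $J$. At most $351$ of them start to the left of $a$. Of the others, at most $26$ cover any given $V_j$, since $27$ would cross group $j$. So at least $N$ cover none of $V_{i-1}$, $V_i$ and $V_{i+1}$. Thus $V_i$ is $N$-thick in $\pi|I$, where $I$ is the interval spanned by these three. Take $i=2,5,8,11$. The links of group $13$ cover all four intervals.
\end{proof}

A member of $\J$ may have many griddings, so different realisations need not agree about colours. We now pass to a part of $\pi$ where they can be made to agree.

\begin{lemma}\label{lem-colour}
Suppose that every set of at most $4b_0+220$ points of $\pi$ has a legal realisation, and that $\pi$ has an $(N+858)$-thick interval. Then $\pi$ contains a permutation $\rho$ with an $N$-thick interval, coloured red above a horizontal line and blue below it, in which every set of at most $b_0$ points has a legal colour-preserving realisation.
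\end{lemma}

\begin{proof}
Let $G$ be a copy of $2413$ or $3142$ whose highest point is as low as possible. Colour that point and all points above it red, and the rest blue. If $\pi$ is separable, let $G$ be empty and colour every point blue. The blue points form a separable permutation, and any realisation of a set containing $G$ sends red points to red points.

Two applications of Lemma~\ref{lem-four} give disjoint intervals $I_1^+,\dots,I_4^+$ and intervals $I_j\subseteq I_j^+$, such that $\pi|I_j$ has an $N$-thick interval and $I_j$ is covered by $27$ independent links of $\pi|I_j^+$. Suppose that no $\pi|I_j$ will serve as $\rho$. Then each has a set $S_j$ of at most $b_0$ points with no legal colour-preserving realisation.

Take a legal realisation of $G$, the four sets $S_j$ and the four families of links. These points fall into three horizontal bands: an \emph{upper} band of red points, a \emph{middle} band of blue points sent to red, and a \emph{lower} band of blue points sent to blue. Each $S_j$ meets the middle band. It also meets the upper band, since otherwise it is separable and has an entirely blue realisation.

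For each $j$, two of the $27$ links lie in the same band. By pigeonhole this band is the same for two indices $j$ and $j'$, with $I_j$ to the left of $I_{j'}$. Choose $p\in S_j$ and $p'\in S_{j'}$, both in the upper band if the links are in the middle band, and both in the middle band otherwise. The ten points now chosen are either all blue or all sent to red, so they form a separable permutation.

Suppose that the links lie above $p$ and $p'$, the other case being symmetric. If $p$ is below $p'$, then a positive link covering $p$ in $I_j^+$ forms $3142$ with $p$ and $p'$. If $p$ is above $p'$, then a negative link covering $p'$ in $I_{j'}^+$ forms $2413$ with them. Either is a contradiction.
\end{proof}

\section{Frames and Patches}\label{sec-frames}

Throughout this section $\rho$ is as in Lemma~\ref{lem-colour}, for a value $b_0\geq14$ to be fixed at the end, and \emph{all realisations are legal and preserve colours}. We write $\varphi(p)$ also for the position of the image of $p$, and $\varphi(J)$ for the interval between the images of the ends of $J$.

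Put $d=D+3$ and $\eta=1/1000$. For a segment $K$, let $3K$ and $7K$ be the concentric intervals of three and seven times its length. A \emph{frame} is a set $F$ of points of $\rho$, given with a realisation $\varphi$ and a segment $K$, such that $\varphi(F)$ consists of one point of each colour in each segment of $7K$ lying $d$ levels below $K$. Thus $|F|=14\cdot5^d$. We say that $\varphi$ \emph{displays} $F$ on $K$, and the \emph{label} of $F$ is that of $K$. We show first that a frame looks the same in every realisation.

\begin{lemma}\label{lem-rigid}
Let $\varphi$ display $F$ on $K$, and let $\psi$ be any realisation of $F$. Then there is a segment $K'$ whose label in the model of $\psi$ is the label of $F$, and for which the increasing affine map $\theta$ from $K$ onto $K'$ satisfies
\[
|\psi(f)-\theta(\varphi(f))|<\eta|K'|
\]
for all $f\in F$ with $\varphi(f)$ within distance $0.9|K|$ of $K$.
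\end{lemma}

\begin{proof}
Let $K$ have level $k$. For each node $v$ of level $k+D+2$ inside $7K$, let $v^-$ and $v^+$ be the points of $F$ of its colour that $\varphi$ places immediately to its left and right. Then $v$ is the top of the span of this link. Let $v^*$ be the top of its span under $\psi$. The map $v\mapsto v^*$ preserves colour and sign, and hence phase. It is increasing, since $v^+$ is to the left of $w^-$ whenever $v<w$. Moreover, for $v\leq w$ of the same colour,
\begin{equation}\label{eq-top}
\text{the tops of $[v,w]$ and $[v^*,w^*]$ in that colour have the same sign,}
\end{equation}
namely the sign of the link $v^-w^+$.

\emph{Segments go to segments.} Let $(u,v)\subseteq3K$ be a segment of level between $k$ and $k+D+1$. The block of that level centred at $v$ has $v_0=u$. Put $w=v_5$ if $v_0$ outranks $v_5$, and $w=v_3$ otherwise. By the table, $u$ is the top of $[u,w]$, while the top of $(u,w]$ has the opposite sign. So the links $u^-w^+$ and $u^+w^+$ have opposite signs. Under $\psi$ the top of the span of $u^-w^+$ must then lie between $\psi(u^-)$ and $\psi(u^+)$, and so it is $u^*$. Since $v<w$, it follows that $u^*$ is the top of $[u^*,v^*]$ in its colour. The mirror-image argument, using $v_0$ or $v_2$ in the block centred at $u$, shows the same for $v^*$. By Lemma~\ref{lem-visible}, $(u^*,v^*)$ is a segment.

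The only way to divide a segment into five segments is into its children. Hence, on each of the three segments of level $k$ in $3K$, the map $v\mapsto v^*$ agrees with an affine map on all nodes of level $k+D+1$.

\emph{Bits are preserved.} A block is marked exactly when the top of $[v_1,v_2]$ has the sign of $v_1$, and its bit is then $0$ exactly when the top of $[v_1,v_4]$ has the sign of $v_1$. By~\eqref{eq-top}, each of our three segments therefore has the same label and parity as its image.

\emph{The three images have the same level.} Let two of the three segments make up a block with centre $v$ and nodes $v_0,\dots,v_5$. Suppose that $(v_0^*,v^*)$ has level $l$, while $(v^*,v_5^*)$ has level at least $l+2$. Then $v_2^*$ is the left endpoint of the block of level $l+1$ centred at $v^*$, and $v_5^*$ lies inside that block. So the top of $[v_2^*,v_5^*]$ is $v_2^*$. But the top of $[v_2,v_5]$ is $v_5$, which has the opposite sign, contradicting~\eqref{eq-top}. Together with the mirror-image argument, this shows that neighbouring images differ in level by at most one. All three segments and their images contain points of both colours and so are correct. Their parities now force the levels to be equal.

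Let $K'$ be the image of $K$. We have shown that $v^*=\theta(v)$ for all nodes of level $k+D+1$ in the closure of $3K$. Given $f$, choose such nodes $v<\varphi(f)<w$ at distances from $\varphi(f)$ between one and two times $5^{-(D+1)}|K|$. Then $f$ lies between $v^+$ and $w^-$, so $\theta(v)<\psi(f)<\theta(w)$. Since $2\cdot5^{-(D+1)}<\eta$, the lemma follows.
\end{proof}

Write $\psi[F]$ for $K'$, and $\psi_F(p)$ for the position of $\psi(p)$ after $\psi[F]$ has been rescaled to $(0,1)$. Fix points $g_1,g_2\in F$ at which $\varphi_F$ is within $\eta$ of $0.3$ and $0.7$. Every realisation $\psi$ places them in the second and fourth children of $\psi[F]$. Thus $\psi[F]$ is the smallest segment containing both images, and in particular $\varphi[F]=K$. Fix also two points of $F$ at which $\varphi_F$ is within $\eta$ of $-0.75$ and $1.75$, and let $J_F$ be the closed interval between them in $\rho$.

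\begin{corollary}\label{cor-transfer}
Let $F$ and $F'$ be frames. If $\psi[F']$ is the $j$th child of $\psi[F]$ for one realisation $\psi$ of $F\cup F'$, then this is so for every realisation. The same holds with ``right neighbour'' in place of ``$j$th child''.
\end{corollary}

\begin{proof}
Let $\chi$ be another realisation, and let $p$ be one of the points $g_1,g_2$ of $F'$, so that $0<\psi_F(p)<1.8$. Choose $f\in F$ with $\psi_F(p)-2\eta<\varphi_F(f)<\psi_F(p)-\eta$. By Lemma~\ref{lem-rigid}, $f$ lies to the left of $p$, and so $\chi_F(p)>\chi_F(f)>\psi_F(p)-3\eta$. Similarly $\chi_F(p)<\psi_F(p)+3\eta$. On the same scale, $\psi(p)$ is at distance at least $(0.1-2\eta)/5>3\eta$ from the ends of the child of $\psi[F']$ containing it. Hence $\chi[F']$ has the same place relative to $\chi[F]$ as $\psi[F']$ has relative to $\psi[F]$.
\end{proof}

Next we show that a thick interval has a bounded set of points which no realisation can spread out with a large gap. This is where Lemma~\ref{lem-chain} is needed. Put
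\[
m=40\cdot5^{d+1},\qquad n=2m+7,\qquad N_0=2n+2.
\]

\begin{lemma}\label{lem-dense}
There is a number $M$, computable from $D$, with the following property. If $J$ is $N$-thick in $\rho$ and $N\geq N_0$, then there is a set $W$ of at most $M$ points, including the ends of $J$, such that for every realisation $\varphi$ of $W$ and every segment $K$ with
\[
7K\subseteq\varphi(J)\quad\text{and}\quad|K|\geq|\varphi(J)|/40,
\]
$\varphi$ displays on $K$ a frame $F\subseteq W$ for which $J_F$ is $(N-406)$-thick.
\end{lemma}

\begin{proof}
We describe a step that is applied to a closed interval $U=[u,v]\subseteq J$, together with a choice of sign for each colour. Call $t\in U$ \emph{marginal} if $[u,t]$ or $[t,v]$ is covered by $n$ independent links with an end in $J$. Record one such family for each side, reaching as far into $U$ as possible. Every marginal position is then covered by all the links of one of these two families.

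The other positions form a closed interval, possibly empty. If $t$ is one of them, then of the $N$ links covering $t$ given by thickness, at least $N-2(n-1)\geq4$ have both ends in $U$. At most one of these joins two colours, so two of them have the same colour. Hence $t$ is covered by an admissible link with both ends in $U$. Cover the non-marginal positions by as few such links as possible, and record them. There are at most six, as otherwise we could realise the first seven and shorten the cover by Lemma~\ref{lem-chain}.

Begin with $U=J$ and arbitrary signs. For each link in the cover, repeat the step on the closure of its span, reversing the sign chosen for the colour of that link. Stop after $2n$ rounds. Let $W_0$ consist of the ends of $J$ and of all recorded links, so that $|W_0|\leq2+(4n+12)6^{2n}$. Every $t\in J$ either becomes marginal or passes through all $2n$ rounds. It is therefore covered within $W_0$ by
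\begin{enumerate}
\item[(a)] $n$ independent links, each with an end in $J$, or
\item[(b)] $n$ nested links of one colour, with ends in $J$ and with alternating signs.
\end{enumerate}
Whenever the closed interval between two points of $W_0$ is covered by $407$ independent links with an end in $J$, add one such family. This gives $W$, and a computable bound $M$.

Now take $\varphi$ and $K$ as in the statement. Put $X=\varphi(J)$, and let $l$ exceed the level of $K$ by $d+1$, so that $5^l|X|\leq m$. Let $s\in X$ be a node of level $l$. It lies between the images of two consecutive points of $W$, so it is covered by the image of a family of type (a) or (b). We claim that one link of this family joins two points of a block of level $l$. In case (a) this follows from Lemma~\ref{lem-links}, as $n>2(m+3)$. In case (b) the tops of the $n$ spans strictly decrease in rank, since their signs alternate. As $X$ has at most $m+1$ nodes of level $l$, the last top is born after level $l$, and so the innermost link is as claimed.

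The only block of level $l$ containing $s$ is the one centred at $s$. Thus every block of level $l$ centred in $X$ has a point in $\varphi(W_0)$. Every segment of level $l-1$ in $X$ contains such blocks of both colours, so $\varphi$ displays a frame $F\subseteq W_0$ on $K$.

Finally, $J_F\subseteq J$ and $|\varphi(J_F)|\geq2|K|\geq|X|/20$. If $407$ independent links with an end in $J$ covered $J_F$, then $W$ would contain such a family, contradicting Lemma~\ref{lem-links} with $\lambda=20$. Hence $J_F$ is $(N-406)$-thick.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm-recover}]
Put $b_0=M+98\cdot5^d$, which allows for a set $W$ and seven frames, and put $b=4b_0+220$ and $c=24(N_0+859)$. By Lemmas~\ref{lem-thick} and~\ref{lem-colour}, $\pi$ contains a permutation $\rho$ as above with an $(N_0+406h)$-thick interval $J$.

To each segment $L\subseteq(0,1)$ of level $i\leq h$ we assign a frame $F_L$ whose interval is $(N_0+406(h-i-1))$-thick. For $L=(0,1)$, apply Lemma~\ref{lem-dense} to $J$ and take a realisation $\varphi$ of $W$. The segments of some level have length between $|\varphi(J)|/40$ and $|\varphi(J)|/8$, and seven consecutive ones lie in $\varphi(J)$. This gives the first frame.

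Given $F=F_L$ with $i<h$, apply Lemma~\ref{lem-dense} to $J_F$ and take a realisation $\psi$ of $W\cup F$. On the scale where $\psi[F]$ is $(0,1)$, Lemma~\ref{lem-rigid} shows that $\psi(J_F)$ contains $(-0.7,1.7)$ and has length less than $3$. So each of the five children of $\psi[F]$ meets the conditions of Lemma~\ref{lem-dense}. Assign the resulting frames, in order, to the children of $L$.

By Corollary~\ref{cor-transfer}, the frames of a segment and its $j$th child occupy a segment and its $j$th child in every realisation. The same is true for right neighbours, by induction on the level. Indeed, realise the frames of two neighbours together with those of their parents. The parents are equal or neighbours, so the two frames occupy neighbouring segments in this realisation, and hence in all.

Label each $L$ with the label of $F_L$. If $L$, its right neighbour and its children are all labelled, take a realisation $\psi$ of their seven frames. They occupy $\psi[F_L]$, its right neighbour and its children, and these segments carry the same labels by Lemma~\ref{lem-rigid}. Since $\psi[F_L]$ contains points of both colours, it is correct. Thus our labelling is a patch of depth $h$. Finally, the points $g_1$ of the $5^h$ frames of level $h$ appear in strictly increasing order of position, so $|\pi|\geq5^h$.
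\end{proof}

\section{Pattern Matching}\label{sec-ppm}

Whether $\sigma$ occurs in a permutation of length $n$ can be decided in time $n^{O(\tw(\sigma)+1)}$~\cite{ar,bkm}. For a converse we follow the scheme of Grohe's theorem on homomorphisms~\cite{grohe}, and run a hard problem on a grid minor. The next lemma lets us force each point of the pattern to its intended place.

\begin{lemma}\label{lem-tags}
For all $r,s\geq2$ one can construct separable permutations $\gamma_1,\dots,\gamma_r$ of a common length $L\leq2^{2^r}s^4$, no two of which have a common pattern of length at least $L/s$.
\end{lemma}

\begin{proof}
Let $L$ be the least power of $2^{2^r}$ exceeding $s^4$. Build $\gamma_i$ from the complete tree of height $2^i$ with $L$ leaves, applying $\oplus$ and $\ominus$ on alternate levels.

A set of points spans a subtree. On each path from the root of this subtree, list the operations at the branching vertices. The largest number of runs in such a list depends only on the pattern of the points, being the height of its decomposition into sums and skew sums. For a pattern common to $\gamma_i$ and $\gamma_j$ with $j<i$, it is at most $2^{i-1}$. In $\gamma_i$, two branching vertices of one run cannot lie on adjacent levels. So each path has at most $(2^i+2^{i-1})/2=\frac34\cdot2^i$ branching vertices, and the pattern has length at most $L^{3/4}<L/s$.
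\end{proof}

\begin{proposition}\label{prop-hard}
Let $\C$ be finitely based, and suppose that it has a subclass of unbounded tree-width that is closed under inflation by separable permutations. If $\C$-pattern matching can be solved in polynomial time, then $\mathrm{FPT}=\mathrm{W}[1]$.
\end{proposition}

\begin{proof}
A \emph{system of inequalities} on a graph has a variable $z_v\in\{1,\dots,n\}$ for each vertex, and a constraint $f(z_u)\leq g(z_v)$ for each edge $uv$. Here $f$ and $g$ are arbitrary maps of $\{1,\dots,n\}$ to itself, depending on the edge. A constraint can be written in either direction, by subtracting both sides from $n+1$. Satisfiability of such systems on the $k\times k$ grid includes the problem Grid Tiling with $\leq$, and so is $\mathrm W[1]$-hard with parameter $k$~\cite{ms}; see also~\cite[Chapter~14]{cygan}.

\emph{Moving to a permutation.} It is decidable whether all separable inflations of a given $\sigma$ lie in $\C$, since only inflations by permutations no longer than the basis elements matter. The permutations that pass this test have unbounded tree-width. By the grid minor theorem~\cite{rs}, a search depending only on $k$ will find one such $\sigma$ for which $G_\sigma$ contains $k^2$ disjoint cycles, joined according to the grid by paths whose interiors avoid each other and the cycles.

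Transfer the given system to $G_\sigma$ as follows. Put $z_u\leq z_v$ along the edges of each cycle in cyclic order, forcing its variables to be equal. Along a joining path $u_0,\dots,u_j$ put $f(z_{u_0})\leq z_{u_1}\leq\dots\leq z_{u_{j-1}}\leq g(z_{u_j})$, and give every other edge a trivial constraint.

\emph{Encoding the system.} Let $\sigma'$ be obtained by inflating every point of $\sigma$ by $321654$. We build a permutation $\tau$ with $n$ \emph{candidates} $p(1),\dots,p(n)$ for each point $p$ of $\sigma'$. Divide the horizontal axis into zones, in the order given by $\sigma'$. Each copy of $321654$ has a zone for its four inner points by position, and in it $p(z)$ has coordinate $z$. Between consecutive copies $u$ and $v$, with constraint $f(z_u)\leq g(z_v)$, there is a zone for the last point of $u$ and the first point of $v$, whose candidates have coordinates $f(z)$ and $g(z)$. The first and last points of $\sigma'$ have zones of their own. Treat the vertical axis in the same way, but with coordinate $-z$ in the inner zones. Break ties according to $\sigma'$, and arbitrarily among candidates for one point.

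Choose one candidate for each point, and within a copy of $321654$ write $z_i$ for the choice at the entry $i$. The two inner zones are ordered as in $\sigma'$ exactly when
\[
z_2\leq z_1\leq z_6\leq z_5\quad\text{and}\quad z_2\geq z_3\geq z_4\geq z_5,
\]
that is, when all six choices agree. So the system is satisfiable if and only if some choice of candidates is ordered as the corresponding points of $\sigma'$.

\emph{Forcing the choice.} Apply Lemma~\ref{lem-tags} with $r=|\sigma'|$ and $s=|\tau|=rn$. Inflate the $i$th point of $\sigma'$, and all its candidates in $\tau$, by $\gamma_i$. This gives $\sigma''\in\C$ and $\tau''$. A solution of the system gives a copy of $\sigma''$ in $\tau''$. Conversely, in any copy at least $L/s$ of the points of $\gamma_i$ fall into the inflation of a single candidate. By Lemma~\ref{lem-tags} this is a candidate for the $i$th point, and these candidates give a solution.

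The construction takes time polynomial in $n$, multiplied by a computable function of $k$. A polynomial algorithm for $\C$-pattern matching would therefore put a $\mathrm W[1]$-hard problem in $\mathrm{FPT}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm-ppm}]
If $(A,R)$ has no tiling, every $\C_t$ has bounded tree-width, and its pattern matching problem is polynomial. If it has a tiling, then by Corollary~\ref{cor-classes}, Proposition~\ref{prop-basic}(d) and Lemma~\ref{lem-unbounded}, some $\C_t$ satisfies the hypothesis of Proposition~\ref{prop-hard}. Part (i) now follows as Theorem~\ref{thm-main} did. For (ii) take any such $\C_t$, and recall that its tree-width is logarithmic.
\end{proof}

\section{A Partially Well Ordered Class}\label{sec-pwo}

Fix an irrational $\xi$, write $\{x\}$ for the fractional part of $x$, and let
\[
\Phi=\bigl\{(x,x):0\leq x<1\bigr\}\cup\bigl\{(x,\{x+\xi\}):0\leq x<1\bigr\}.
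\]
Let $\Q$ be the class of permutations that can be drawn on $\Phi$. In the spirit of~\cite{lrz}, we show that forbidding any one member leaves a class of a much simpler kind.

\begin{proof}[Proof of Theorem~\ref{thm-pwo}]
Given $k$, the intervals $I_j=(\{j\xi\},\{j\xi\}+\varepsilon)$ for $0\leq j\leq k$ are disjoint subsets of $(0,1)$ when $\varepsilon$ is small. The figure $\Phi$ contains the diagonals of the squares $I_j\times I_j$ and $I_j\times I_{j+1}$, and these cells form a path. Every member of a monotone grid class whose cell graph is a forest can be drawn on the diagonals of its cells~\cite{aabrv}. So $\Q$ contains monotone grid classes whose cell graphs are arbitrarily long paths, and it has unbounded tree-width by~\cite[Proposition~3]{jop2}.

Now let $\beta\in\Q$. Cut each of the two sets making up $\Phi$ into $m$ pieces, lying over the intervals $[i/m,(i+1)/m)$. If $m$ is large, every drawing that meets all $2m$ pieces contains $\beta$. So a drawing of a permutation avoiding $\beta$ misses some piece $P$.

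Form a graph $\Gamma$ on the disjoint union of the two axes, joining $x$ to $y$ when $(x,y)\in\Phi\setminus P$. Forward and backward orbits of an irrational rotation are dense, so every component of $\Gamma$ is a finite path. Draw grid lines at all coordinates in the components that contain $0$ on either axis, or a coordinate of an end of $P$, taken modulo $1$. There are finitely many lines. If we follow $\Phi\setminus P$ from the interior of a cell, then we reach a horizontal and a vertical line at the same moment. So each cell whose interior meets $\Phi\setminus P$ meets it in its diagonal. The midpoints of these diagonals are edges of $\Gamma$, and hence the cell graph is a forest.

Drawings can be perturbed to avoid the lines of all $2m$ grids. The members of $\Q$ avoiding $\beta$ therefore lie in a union of $2m$ monotone grid classes whose cell graphs are forests. This union is partially well-ordered~\cite{mv}, so no infinite antichain of $\Q$ contains $\beta$. Since $\beta$ was arbitrary, $\Q$ is partially well-ordered.
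\end{proof}

\section{Concluding Remarks}

\paragraph{Pattern matching.}
Proposition~\ref{prop-hard} applies to every finitely based substitution-closed class of unbounded tree-width. Unless $\mathrm{FPT}=\mathrm{W}[1]$, a finitely based substitution-closed class therefore has polynomial pattern matching exactly when its tree-width is bounded. Our reduction depends on inflating points, and so it does not settle the following case of a problem raised in~\cite{jo}.

\begin{question}
Is there a finitely based class of unbounded tree-width for which pattern matching takes polynomial time?
\end{question}

\paragraph{Faster growth of tree-width.}
The undecidability in Theorem~\ref{thm-main} lies entirely between bounded and logarithmic tree-width. A coarser distinction may still be effective.

\begin{question}
Is it decidable, given a finite set $B$, whether the members of $\av{B}$ of length $n$ have tree-width $O(\log n)$?
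\end{question}

\end{document}
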